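\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,|\,#2)}
\newcommand{\FI}[2]{\mathrm{I}(#1\,|\,#2)}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\K}{\mathsf K}
\newcommand{\rmD}{\mathrm D}
\newcommand{\rmd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\ts}{\theta^\star}
\newcommand{\pis}{\pi^\star}
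\newcommand{\A}[1]{\textbf{A}\textup{#1}}

\title{Maximum entropy texture synthesis without mixing:\\ size-independent convergence and optimal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum entropy texture models are fitted and sampled by alternating a Langevin step on the image with a gradient step on the parameters. Existing guarantees for this scheme need the Langevin chain to mix, and for convolutional features their constants grow exponentially with the number $d$ of pixels. We show that mixing is not needed. For arbitrary smooth Lipschitz features with a finite receptive field, the scheme comes within relative entropy $\varepsilon$ per pixel of the maximum entropy distribution in a number of iterations that does not depend on $d$. No convexity or high-temperature condition is assumed. We then prove a similar guarantee for the microcanonical model on large images, for gradient descent on the feature mismatch with added noise. For two-dimensional images the number of iterations is $\exp(O(1/\varepsilon))$, so that polynomial time gives relative entropy $O(d/\log d)$. Finally, we show that under the randomized exponential time hypothesis no algorithm can improve the power of $1/\varepsilon$ or the power of $\log d$.
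\end{abstract}

\section{Introduction}

Exemplar-based texture synthesis asks for new images, often of large size, that resemble a given sample. Parametric methods fix a family of spatially averaged features and look for the most random image that reproduces them. The constraint may be imposed on each image, which gives the \emph{microcanonical} model, or on average, which gives the \emph{macrocanonical} model \cite{BM}.

Each model has a standard algorithm. The macrocanonical model is a Gibbs measure with unknown parameters. It is sampled by a single Markov chain whose parameters are corrected along the way \cite{Younes,FRAME,Tieleman,LZW}. De Bortoli, Desolneux, Durmus, Galerne and Leclaire \cite{DDDGL} analyzed the Langevin version of this scheme, called SOUL, for convolutional neural network (CNN) features. The microcanonical model is approached by gradient descent on the feature mismatch \cite{Gatys,BM}.

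In both cases the basic question has remained open: does the algorithm reach the maximum entropy distribution in a time that is reasonable in terms of the size of the image? The bound of \cite{DDDGL} is polynomial in the dimension $d$ only when a Lipschitz constant of the potential is held fixed. For a texture this constant is at least of order $\sqrt d$, and the bound is then exponential in $d$ (Section~\ref{sec:maxent}). The experiments of \cite{DDDGL} show good images produced by a chain that mixes slowly, which the theory does not explain. The same paper shows that gradient descent does not in general sample the microcanonical model.

We answer the question for features with a finite receptive field, measuring the error by the relative entropy per pixel. Our first contribution (Theorem~\ref{thm:soul}) is that SOUL, with one chain and one Langevin step per update, converges at a rate that is \emph{independent of the size of the image}. The interactions may be arbitrarily strong, so phase transitions are allowed. Our second contribution (Theorem~\ref{thm:micro}) is that adding noise repairs microcanonical gradient descent. On large images its output matches the features sample by sample and has nearly maximal entropy. Our third contribution (Theorem~\ref{thm:lower}) is a lower bound for all algorithms. It shows that for images the rate of SOUL is optimal, up to lower order factors in the exponent, under the randomized exponential time hypothesis.

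The upper bounds rest on a defective logarithmic Sobolev inequality that holds at every temperature (Theorem~\ref{thm:lsi}). A sparse grid cuts the image into cells. Each cell equilibrates in a time exponential in its perimeter, and the grid itself can hold only a small amount of excess entropy. The features of the chain may thus stay far from their equilibrium values, but they form an approximate subgradient of the dual objective. This is all that the parameter update needs.

Section~\ref{sec:notation} sets the notation and the assumptions on the features. Section~\ref{sec:models} reviews earlier work and defines the models. The algorithms and the main results are in Section~\ref{sec:sampling}. Proofs are gathered in the appendices.

\section{Notation and feature models}\label{sec:notation}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm or the cardinality, $\rmD G$ for a Jacobian matrix, and $\nu(\phi)=\int\phi\,\rmd\nu$. The standard Gaussian measure, in any dimension, is denoted by $\mu$. For a Lipschitz function $W$, let $\mu_W$ be the probability measure proportional to $\e^{-W}\mu$. If $h=\rmd\nu/\rmd\pi$, the relative entropy and the Fisher information are
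\[
\KL\nu\pi=\nu(\log h),\qquad \FI\nu\pi=\nu(|\nabla\log h|^2).
\]
We say that $\pi$ satisfies $\LS(A,\Delta)$ if
\[
\KL\nu\pi\le A\,\FI\nu\pi+\Delta
\]
for every probability measure $\nu$ with a positive $\mathrm C^1$ density and a finite second moment. The case $\Delta=0$ is the logarithmic Sobolev inequality, and $\mu$ satisfies $\LS(1/2,0)$. We often use the entropy inequality
\begin{equation}\label{eq:entineq}
\nu(\phi)\le\KL\nu\pi+\log\pi(\e^{\phi}).
\end{equation}

The treedepth $\td(\mathcal G)$ of a finite graph is defined recursively. It is $0$ for the empty graph, it is the maximum over the components for a disconnected graph, and it is $1+\min_v\td(\mathcal G-v)$ for a connected graph. It does not increase on passing to a subgraph, and $\td(\mathcal G)\le|T|+\td(\mathcal G-T)$ for every set $T$ of vertices.

\subsection{Image descriptors}

Let $D\ge2$ and $\Lambda=(\Z/N\Z)^D$. An image with $c$ channels is a vector $x\in\R^V$, where $V=\Lambda\times\{1,\dots,c\}$, and its dimension is $d=cN^D$. The features are
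\[
F=G/d,\qquad G=\sum_{i\in\Lambda}f_i,\qquad f_i\in\mathrm C^1(\R^V,\R^p).
\]
The statistics of the exemplar have been subtracted, so that the target value of $F$ is $0$. Let $r\ge1$ be an integer and let $M\ge1$.

\begin{assumption}
Each $f_i$ depends only on the pixels in $i+\{0,\dots,r\}^D$.
\end{assumption}

\begin{assumption}
$|F(0)|\le M$, and $|\partial_vG(x)|\le M$ for all $x$ and all $v\in V$. For each unit vector $\theta\in\R^p$, the map $x\mapsto\rmD G(x)^{\mathrm T}\theta$ is $M$-Lipschitz.
\end{assumption}

Under \A2 we have $\|\rmD G\|_{\mathrm{op}}\le M\sqrt d$, so $F$ is $(M/\sqrt d)$-Lipschitz. Translation invariance is not assumed, so boundary padding and spatially varying constraints are allowed.

The main example is the CNN model of \cite{DDDGL}. There $F$ consists of spatial averages of the activations of a fixed network, with mean pooling and a nonlinearity whose derivative is bounded and Lipschitz. Pooling strides are handled by regarding a block of pixels as one pixel with more channels. Each $f_i$ then has a bounded Lipschitz differential, and each pixel enters at most $(r+1)^D$ of the $f_i$. Hence \A1 and \A2 hold with $c$, $r$ and $M$ independent of $N$. Features of quadratic growth, such as Gram matrices of unbounded activations, are not covered.

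\section{Statistical texture models}\label{sec:models}

\subsection{Previous work}

Stochastic approximation for Gibbs fields goes back to Younes \cite{Younes}. It was brought to texture synthesis in \cite{FRAME}, and it is known in machine learning as persistent contrastive divergence \cite{Tieleman}. The quantitative analyses that we know of \cite{AFM,SOUL,DDDGL,CKK,VAD} assume convexity, a functional inequality, or an ergodicity estimate for the chain with frozen parameters. Their bounds depend on the corresponding mixing rate.

Microcanonical synthesis was developed in \cite{PS,Gatys}. Bruna and Mallat \cite{BM} proved convergence of the gradient descent and lower bounds on the entropy of its iterates, but not that this entropy is maximal. The asymptotic equivalence of the two texture models is studied in \cite{WZL,BM}. Lempereur et al.\ \cite{MGD} recently proposed a moment-guided diffusion. They prove convergence to maximum entropy for a regularized version with fixed moments, and conjecture a rate in general.

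Our proofs build on several known ideas. Holley \cite{Holley} used the free energy per site as a Lyapunov function for lattice dynamics at any temperature. Relaxation times exponential in a surface area or a cutwidth are classical for discrete spins \cite{Martinelli,BKMP}. Our proof for unbounded spins iterates a two-scale argument in the style of \cite{GOVW}. Cutting a lattice into cells underlies Baker's approximation schemes \cite{Baker} and transfer matrix computations of the free energy, which cost $\exp(O(\varepsilon^{1-D}))$ (see \cite{GK}). The discretization is handled by the interpolation method of \cite{VW,BCESZ}. A convex penalty on the constraints gives the generalized canonical ensemble of \cite{CETT}, and defective inequalities for convex mean-field energies appear in \cite{CRW}.

On the negative side, fitting a general graphical model to given moments is hard \cite{BGS,Montanari}. Lower bounds for planar approximation schemes were proved by Marx \cite{Marx}, and the energy density of translation-invariant ground states is hard to compute \cite{AI,WC}. Our reduction uses a tiling in the spirit of these works.

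\subsection{Maximum entropy probability measures}\label{sec:maxent}

We take white noise $\mu$ as the reference measure. The macrocanonical model minimizes $\KL\nu\mu$ subject to $\nu(F)=0$. The microcanonical model with tolerance $\eta>0$ minimizes $\KL\nu\mu$ subject to $\nu(\Omega_\eta)=1$, where $\Omega_\eta=\{|F|\le\eta\}$. It equals $\mu(\,\cdot\,|\,\Omega_\eta)$.

For $\theta\in\R^p$ let
\[
\pi_\theta=\mu_{\ps\theta G},\qquad L(\theta)=d^{-1}\log\mu\big(\e^{-\ps\theta G}\big).
\]
Under \A2 the function $L$ is smooth and convex, and $\nabla L(\theta)=-\pi_\theta(F)$. For every $\nu$ with a finite second moment,
\begin{equation}\label{eq:identity}
d^{-1}\KL\nu{\pi_\theta}=d^{-1}\KL\nu\mu+\ps\theta{\nu(F)}+L(\theta).
\end{equation}
As in \cite{DDDGL}, we assume that the dual problem has a solution in a known compact set. Let $R\ge1$.

\begin{assumption}
$L$ has a minimizer $\ts$ on $\R^p$ with $|\ts|\le R-1$.
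\end{assumption}

Then $\pis=\pi_{\ts}$ satisfies $\pis(F)=0$, and by \eqref{eq:identity} it is the macrocanonical model. Throughout the paper,
\[
\K=\{\theta\in\R^p:|\theta|\le R\},\qquad\lambda=MR\ge1 .
\]
The number $\lambda$ plays the role of an inverse temperature.

We say that $\nu$ has \emph{accuracy} $\varepsilon$ if $\KL\nu\pis\le\varepsilon d$. When $\nu(F)=0$, this says that the entropy per coordinate of $\nu$, relative to $\mu$, is within $\varepsilon$ of the maximum. In general, \eqref{eq:entineq} shows that an event of $\pis$-probability at most $\e^{-td}$ has $\nu$-probability at most $\varepsilon/t+1/(td)$.

The potential $\ps\ts G$ is necessarily extensive. Indeed, Talagrand's inequality and $\LS(1/2,0)$ for $\mu$ give
\[
d\,|\mu(F)|^2/M^2\le2\,\KL\pis\mu\le\sup_x|\nabla\ps\ts{G}(x)|^2 .
\]
So, unless white noise already has the right features, the Lipschitz constant of this potential is at least of order $\sqrt d$. The non-convex bound of \cite{DDDGL} uses a reflection coupling on a ball whose radius is proportional to this constant. Such estimates deteriorate exponentially in the square of the radius \cite{Eberle}, that is, exponentially in $d$.

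\subsection{Existence uniformly in the size}

The rank condition used in \cite{DDDGL} for the existence of $\pis$ gives \A3 with a constant that does not depend on the size of the synthesized image.

\begin{proposition}\label{prop:exist}
Let $f_i(x)=f\big((x_{i+e})_{e\in\{0,\dots,r\}^D}\big)$ for a fixed function $f$ with a bounded Lipschitz differential. Assume that on the torus of side $N_0$ there is an image $x_0$ such that $F(x_0)=0$ and $\rmD F(x_0)$ has rank $p$. Then \A1--\A3 hold with the same $M$ and $R$ for every multiple $N$ of $N_0$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:exist}.
\end{proof}

\section{Sampling from macrocanonical models}\label{sec:sampling}

\subsection{The SOUL algorithm}

Let $\theta_0\in\K$, and let $X_0$ satisfy $\E|X_0|^2\le\lambda^2d$, as white noise does. Let $(Z_n)_{n\ge1}$ be standard Gaussian vectors, independent of each other and of $X_0$. Let $\Pi_\K$ be the projection onto $\K$. With one Langevin step per update, which is the setting of the CNN experiments in \cite{DDDGL}, SOUL reads
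\begin{align}
X_{n+1}&=X_n-\gamma\big(X_n+\rmD G(X_n)^{\mathrm T}\theta_n\big)+\sqrt{2\gamma}\,Z_{n+1},\label{eq:ula}\\
\theta_{n+1}&=\Pi_\K\big[\theta_n+\delta F(X_{n+1})\big].\label{eq:soul}
\end{align}
The parameter of \cite{DDDGL} is $d\,\theta_n$. We run $2k$ iterations and set
\[
\bar\theta=\frac1k\sum_{n=k+1}^{2k}\theta_n,\qquad\bar\nu=\frac1k\sum_{n=k+1}^{2k}\Law(X_n).
\]
Thus $\bar\nu$ is the law of an image picked at random from the second half of the run.

\subsection{Main results}

For an integer $\ell\ge1$, define
\[
A_\ell=\exp\big(12\,cDr\lambda^2\ell^{D-1}\big),\qquad
\rho_\ell=\begin{cases}6Dr\lambda^2/\ell&\text{if }\ell<N,\\0&\text{if }\ell\ge N.\end{cases}
\]
The integer $\ell$ is a cell size. It appears only in the analysis.

\begin{theorem}\label{thm:soul}
Assume \A1--\A3. Let $k\ge16$, $\gamma=k^{-1/4}$ and $\delta=k^{-3/4}$. Then, for every $\ell\ge1$, the algorithm \eqref{eq:ula}--\eqref{eq:soul} satisfies
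\begin{equation}\label{eq:main}
d^{-1}\KL{\bar\nu}\pis+|\bar\nu(F)|+\big(\E L(\bar\theta)-L(\ts)\big)\le\rho_\ell+A_\ell^3\,k^{-1/4}.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:soul}.
\end{proof}

The three terms on the left are non-negative. They measure the distance to the maximum entropy law, the violation of the constraints and the suboptimality of the parameter. The right-hand side is bounded independently of $d$ and $p$, and the step sizes depend only on $k$. Choosing $\ell$ gives the following complexity.

\begin{corollary}\label{cor:soul}
Let $\varepsilon\in(0,1]$ and $\ell=\min(N,\lceil12Dr\lambda^2/\varepsilon\rceil)$. The left-hand side of \eqref{eq:main} is at most $\varepsilon$ whenever $k\ge(2A_\ell^3/\varepsilon)^4$. In particular, for a constant $C_D$ depending only on $D$, it is enough that
\[
k\ge\varepsilon^{-4}\exp\Big[C_D\,c\,r\lambda^2\min\big(N,\,r\lambda^2/\varepsilon\big)^{D-1}\Big].
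\]
\end{corollary}

Consider a fixed network and $D=2$. For any fixed accuracy $\varepsilon$, SOUL needs $\exp(O(1/\varepsilon))$ iterations, so its total cost is linear in the number of pixels. Taking $k=d$ and $\ell=\lfloor\log d/(576\,cr\lambda^2)\rfloor$ in \eqref{eq:main} gives, for large $d$,
\begin{equation}\label{eq:polytime}
\KL{\bar\nu}\pis=O\big(c\,r^2\lambda^4\,d/\log d\big).
\end{equation}
Taking $\varepsilon=1/d$ gives $\KL{\bar\nu}\pis\le1$ after $\exp(O(\sqrt d))$ iterations. For a deep network the constants are far too large to guide the choice of step sizes. The content of these bounds is their dependence on $d$ and $\varepsilon$.

The main tool is the following inequality. It holds on any interaction graph.

\begin{theorem}\label{thm:lsi}
Let $\mathcal G$ be a graph on a finite set $V$. Let $W:\R^V\to\R$ be a finite sum of $\mathrm C^1$ functions, each depending only on the coordinates in a clique of $\mathcal G$. Assume that $|\partial_vW|\le\lambda$ for all $v$, with $\lambda\ge1$. If $S\subset V$ and $\td(\mathcal G-S)\le\tau$ with $\tau\ge1$, then $\mu_W$ satisfies
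\[
\LS\big(\e^{4\lambda^2\tau},\,3\lambda^2|S|\big).
\]
In particular, under \A1 and \A2, $\pi_\theta$ satisfies $\LS(A_\ell,\rho_\ell d)$ for all $\theta\in\K$ and all $\ell\ge1$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lsi}.
\end{proof}

\subsection{Links with microcanonical models}

Theorem~\ref{thm:soul} controls the features in expectation. To control them for each image, we keep \eqref{eq:ula} and replace \eqref{eq:soul} by
\begin{equation}\label{eq:micro}
\theta_n=\Pi_\K\big[\kappa F(X_n)\big],\qquad n\ge0,
\end{equation}
where $\kappa\ge1$. When $\kappa|F(X_n)|\le R$, the drift in \eqref{eq:ula} is minus the gradient of $|x|^2/2+d\kappa|F(x)|^2/2$. So this is the microcanonical gradient descent of \cite{Gatys,BM}, with a Gaussian prior, clipping and noise.

\begin{theorem}\label{thm:micro}
Assume \A1--\A3. Let $16\le k\le(d/p)^4$, $\gamma=k^{-1/2}$ and $\kappa=k^{1/8}$. Let $\nu_n$ be the law of $X_n$ under \eqref{eq:ula} and \eqref{eq:micro}. Then, for every $n\ge k$ and every $\ell\ge1$,
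\begin{equation}\label{eq:main2}
d^{-1}\KL{\nu_n}\pis+\E|F(X_n)|\le\rho_\ell+A_\ell^3\,k^{-1/8}.
\end{equation}
If the right-hand side is at most $\varepsilon$, then $\nu_n(\Omega_{2\varepsilon})\ge1/2$ and
\begin{equation}\label{eq:main3}
\mathrm{KL}\big(\nu_n(\,\cdot\,|\,\Omega_{2\varepsilon})\,\big|\,\mu(\,\cdot\,|\,\Omega_{2\varepsilon})\big)\le6R\varepsilon d+2 .
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:micro}.
\end{proof}

With $\ell$ as in Corollary~\ref{cor:soul}, one can take $k=\lceil(2A_\ell^3/\varepsilon)^8\rceil$ for all images with $d\ge pk^{1/4}$. Repeat the run until it ends in $\Omega_{2\varepsilon}$, which takes at most two attempts on average. The result always meets the microcanonical constraint, and its entropy per coordinate is within $6R\varepsilon+2/d$ of the largest possible.

\subsection{Optimality}

The logarithmic rate in \eqref{eq:polytime} reflects the difficulty of the problem itself. We use the \emph{randomized exponential time hypothesis} (rETH) \cite{IPZ}: for some $\zeta>0$, no bounded-error randomized algorithm decides 3-SAT on $n$ variables in time $O(2^{\zeta n})$.

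An \emph{instance} is a translation-invariant model with $D=2$ and $p=r=1$ that satisfies \A1--\A3. It is specified by a program evaluating the local feature and its gradient, an exemplar image, and the numbers $M,R,N$. We say that an algorithm \emph{reaches accuracy $\varepsilon$} if it outputs the signs of the coordinates of a random image whose law has accuracy $\varepsilon$. This is weaker than asking for the image, and it avoids any question of real arithmetic.

\begin{theorem}\label{thm:lower}
Assume rETH. Let $\omega\in(0,1)$ and $C\ge1$, and let $\mathrm{poly}$ be any fixed polynomial in $d$ and the length of the input.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No randomized algorithm reaches accuracy $\varepsilon$, for all instances and all $\varepsilon\in[1/d,1]$, in time
\[
\mathrm{poly}\cdot\exp\big[(c\lambda)^C(\varepsilon^{-\omega}+d^{\omega/2})\big].
\]
\item No randomized algorithm reaches accuracy $(c\lambda)^C(\log d)^{-1/\omega}$ for all instances in time $\mathrm{poly}$.
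\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

Corollary~\ref{cor:soul} and \eqref{eq:polytime} give bounds of exactly these forms with $\omega=1$. Hence, among bounds that are polynomial in $c$ and $\lambda$, none of the exponents in $\exp(1/\varepsilon)$, $\exp(\sqrt d)$ and $d/\log d$ can be improved. This is a worst-case statement. In the hard instances $c$ and $\lambda$ grow polylogarithmically in $1/\varepsilon$, and a particular network may admit a faster rate.

\appendix

\section{Proofs of Section~\ref{sec:models}}\label{app:exist}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We saw in Section~\ref{sec:notation} that \A1 and \A2 hold uniformly in $N$. By the submersion theorem there is $\varrho>0$ such that, on the torus of side $N_0$, the image under $F$ of $\{|x-x_0|\le1\}$ contains $\{|u|\le2\varrho\}$.

Let $\theta\ne0$ and choose such an $x$ with $F(x)=-2\varrho\theta/|\theta|$. Its periodic extension $\tilde x$ to the torus of side $N$ has the same features. Let $\nu$ be the Gaussian law with mean $\tilde x$ and covariance $s^2\mathrm{Id}$, where $s=\min(1,\varrho/M)$. Then $|\nu(F)-F(\tilde x)|\le Ms\le\varrho$, and
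\[
d^{-1}\KL\nu\mu\le H:=(\|x_0\|_\infty+1)^2/2+\log(1/s).
\]
The left-hand side of \eqref{eq:identity} is non-negative, so $L(\theta)\ge\varrho|\theta|-H$. Since $L(0)=0$, a minimizer exists and has norm at most $H/\varrho$. Take $R=1+H/\varrho$.
\end{proof}

\section{Proofs of Section~\ref{sec:sampling}}

We use the following standard facts from \cite[Chapter 5]{BGL}.
\begin{itemize}
\item A measure with a $(1/2)$-strongly convex potential satisfies $\LS(1,0)$.
\item Adding a bounded function $\phi$ to the potential multiplies the constant $A$ in $\LS(A,0)$ by at most $\e^{\sup\phi-\inf\phi}$.
\item $\LS(A,0)$ is preserved under products.
\item If $w$ is $a$-Lipschitz, then $\log\mu(\e^{w-\mu(w)})\le a^2/2$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:lsi}}\label{app:lsi}

By the usual truncation, it suffices to prove $\LS(A,\Delta)$ when $h=\rmd\nu/\rmd\pi$ is $\mathrm C^1$, is bounded above and away from zero, and has a bounded gradient. For $T\subset V$ we write $\mathrm I_T=\nu(|\nabla_T\log h|^2)$, where $\nabla_T$ is the gradient in the coordinates of $T$. We start with three lemmas.

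\begin{lemma}\label{lem:lip}
If $w$ is $a$-Lipschitz, then $\KL\nu{\mu_w}\le2\,\KL\nu\mu+a^2$.
\end{lemma}

\begin{proof}
We may assume that $\mu(w)=0$. Then
\[
\KL\nu{\mu_w}=\KL\nu\mu+\nu(w)+\log\mu(\e^{-w}).
\]
By \eqref{eq:entineq}, $\nu(w)\le\KL\nu\mu+\log\mu(\e^w)$. Both logarithms are at most $a^2/2$.
\end{proof}

\begin{lemma}\label{lem:oned}
If $w\in\mathrm C^1(\R)$ and $|w'|\le\lambda$, then $\mu_w$ satisfies $\LS(\e^{2\lambda^2},0)$.
\end{lemma}

\begin{proof}
Let $\bar w(y)$ be the average of $w$ over $[y-2\lambda,y+2\lambda]$. Then
\[
\bar w''(y)=\frac{w'(y+2\lambda)-w'(y-2\lambda)}{4\lambda}\ge-\frac12,
\]
so $\mu_{\bar w}$ satisfies $\LS(1,0)$. Moreover $|w-\bar w|\le\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:td}
Let $\mathcal G$ and $W$ be as in Theorem~\ref{thm:lsi}. Then $\mu_W$ satisfies $\LS(\e^{4\lambda^2\td(\mathcal G)},0)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. If $\mathcal G$ is disconnected, then $\pi=\mu_W$ is a product of measures of the same kind on the components, and the claim follows.

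Let $\mathcal G$ be connected, and choose $v$ with $\td(\mathcal G-v)=\td(\mathcal G)-1$. Put $y=x_v$ and $T=V\setminus\{v\}$. Let $\nu_v,\pi_v$ be the marginal laws of $y$, and let $\nu^y,\pi^y$ be the conditional laws of $x_T$ given $y$. The induction hypothesis applies to each $\pi^y$, on the graph $\mathcal G-v$. With $A'=\e^{4\lambda^2(\td(\mathcal G)-1)}$, it gives
\begin{equation}\label{eq:cond}
\int\KL{\nu^y}{\pi^y}\,\nu_v(\rmd y)\le A'\,\mathrm I_T .
\end{equation}

Next, $\pi_v=\mu_w$, where $w'(y)=\pi^y(\partial_vW)$ lies in $[-\lambda,\lambda]$. The density of $\nu_v$ with respect to $\pi_v$ is $h_1(y)=\pi^y(h)$. Differentiating it, we find
\[
(\log h_1)'(y)=\nu^y(\partial_v\log h)+\pi^y(\partial_vW)-\nu^y(\partial_vW).
\]
By Pinsker's inequality, $|\pi^y(\partial_vW)-\nu^y(\partial_vW)|^2\le2\lambda^2\KL{\nu^y}{\pi^y}$. With Jensen's inequality and \eqref{eq:cond}, this yields
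\[
\FI{\nu_v}{\pi_v}\le2\,\mathrm I_{\{v\}}+4\lambda^2A'\,\mathrm I_T .
\]
The chain rule for relative entropy, Lemma~\ref{lem:oned} and \eqref{eq:cond} now give
\[
\KL\nu\pi\le2\e^{2\lambda^2}\mathrm I_{\{v\}}+\big(1+4\lambda^2\e^{2\lambda^2}\big)A'\,\mathrm I_T .
\]
For $\lambda\ge1$ we have $2\e^{2\lambda^2}\le1+4\lambda^2\e^{2\lambda^2}\le\e^{4\lambda^2}$. Since $A'\ge1$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
Let $\pi=\mu_W$, and let $\nu_S,\pi_S$ be the marginals on $\R^S$. Apply the chain rule, and Lemma~\ref{lem:td} to the conditional laws given $x_S$. We obtain
\[
\KL\nu\pi\le\KL{\nu_S}{\pi_S}+\e^{4\lambda^2\tau}\,\mathrm I_{V\setminus S}.
\]
As in the previous proof, $\pi_S=\mu_w$ with $|\partial_vw|\le\lambda$ for $v\in S$. Hence $w$ is $\lambda|S|^{1/2}$-Lipschitz. Lemma~\ref{lem:lip}, $\LS(1/2,0)$ for $\mu$ and Jensen's inequality give
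\begin{align*}
\KL{\nu_S}{\pi_S}&\le\FI{\nu_S}\mu+\lambda^2|S|\\
&\le\nu\big(|\nabla_S\log h-\nabla_SW|^2\big)+\lambda^2|S|\le2\,\mathrm I_S+3\lambda^2|S|.
\end{align*}
Since $\e^{4\lambda^2\tau}\ge2$, this proves the first statement.

Now assume \A1 and \A2. Join two coordinates when their pixels are at sup-distance at most $r$ on the torus. For $\theta\in\K$, the function $W=\ps\theta G$ satisfies the hypotheses on this graph.

Let $t(\ell)$ be the largest treedepth of a non-periodic box with sides at most $\ell$. In each direction, remove a slab of at most $r$ layers that contains the middle layer. What remains consists of mutually non-adjacent boxes with sides at most $\ell/2$. Therefore $t(\ell)\le cDr\ell^{D-1}+t(\lfloor\ell/2\rfloor)$. As $D\ge2$, it follows that $t(\ell)\le2cDr\ell^{D-1}$.

If $\ell\ge N$, take $S=\emptyset$. Removing $r$ layers in each direction turns the torus into a box, so $\td(\mathcal G)\le3cDr\ell^{D-1}$.

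If $\ell<N$, identify $\Lambda$ with $\{0,\dots,N-1\}^D$. Let $S$ contain all channels of the pixels $i$ for which some $i_j$ is congruent modulo $\ell$ to one of $0,\dots,r-1$. Then $|S|\le2Drd/\ell$, and the components of $\mathcal G-S$ are boxes with sides at most $\ell$.

In both cases we may take $\tau=3cDr\ell^{D-1}$, and we obtain $\LS(A_\ell,\rho_\ell d)$.
\end{proof}

\subsection{Langevin steps with an adapted drift}

Let $\mathcal F_n=\sigma(X_0,Z_1,\dots,Z_n)$. Both algorithms have the form
\[
X_{n+1}=X_n-\gamma(X_n+w_n)+\sqrt{2\gamma}\,Z_{n+1},
\]
where $\gamma\le1/2$, the vector $w_n$ is $\mathcal F_n$-measurable, and $|w_n|\le\lambda\sqrt d$. By convexity,
\begin{equation}\label{eq:convex}
|(1-\gamma)X_n-\gamma w_n|^2\le(1-\gamma)|X_n|^2+\gamma\lambda^2d .
\end{equation}
Hence $\E|X_{n+1}|^2\le(1-\gamma)\E|X_n|^2+\gamma(\lambda^2+2)d$. Using also $|F(x)|\le M+M|x|/\sqrt d$, we get for all $n$
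\begin{equation}\label{eq:moments}
\E|X_n|^2\le3\lambda^2d,\qquad\E|F(X_n)|^2\le8\lambda^4 .
\end{equation}

\begin{lemma}\label{lem:track}
Let $s\ge0$ and $j\ge1$, and let $A,b>0$ and $\Delta\ge0$ be constants. Let $W$ be an $\mathcal F_s$-measurable random $\mathrm C^1$ function. Assume that, almost surely, $|\nabla W|\le\lambda\sqrt d$, the map $x\mapsto x+\nabla W(x)$ is $b$-Lipschitz, and $\mu_W$ satisfies $\LS(A,\Delta)$. Then
\begin{align*}
\E\,\mathrm{KL}\big(\Law(X_{s+j}\,|\,\mathcal F_s)\,\big|\,\mu_W\big)
&\le\Delta+d\big(4\lambda^2+\log(1/\gamma)\big)\e^{-(j-1)\gamma/(2A)}+20Ab^2\lambda^2\gamma d\\
&\quad+2A\max_{s\le n<s+j}\E|w_n-\nabla W(X_n)|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Write $\sqrt\gamma Z_{n+1}=\mathbf B_{(n+1)\gamma}-\mathbf B_{n\gamma}$ for a Brownian motion $\mathbf B$. For $t\in[n\gamma,(n+1)\gamma]$ put
\[
Y_t=X_n-(t-n\gamma)(X_n+w_n)+\sqrt2\,(\mathbf B_t-\mathbf B_{n\gamma}),\qquad
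\xi_t=X_n+w_n-Y_t-\nabla W(Y_t).
\]
Let $q_t=\Law(Y_t\,|\,\mathcal F_s)$, $H(t)=\KL{q_t}{\mu_W}$ and $t_1=(s+1)\gamma$.

The law $q_{t_1}$ is Gaussian, with covariance $2\gamma\,\mathrm{Id}$ and mean $y=(1-\gamma)X_s-\gamma w_s$. Lemma~\ref{lem:lip} gives
\[
H(t_1)\le|y|^2+d\log(1/\gamma)+\lambda^2d .
\]
By \eqref{eq:convex} and \eqref{eq:moments}, $\E H(t_1)\le d(4\lambda^2+\log(1/\gamma))$.

Inside each later step, $q_t$ is a mixture of Gaussian laws with a smooth positive density. It solves the Fokker--Planck equation
\[
\partial_tq_t=\operatorname{div}\Big[q_t\Big(\nabla\log\frac{\rmd q_t}{\rmd\mu_W}+\E[\xi_t\,|\,\mathcal F_s,Y_t=\cdot\,]\Big)\Big].
\]
Integration by parts, as in \cite{VW,BCESZ}, and Young's inequality give
\[
H'(t)\le-\frac12\FI{q_t}{\mu_W}+\frac12\E\big[|\xi_t|^2\,\big|\,\mathcal F_s\big]
\le-\frac{H(t)-\Delta}{2A}+\frac12\E\big[|\xi_t|^2\,\big|\,\mathcal F_s\big].
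\]
The function $H$ has no upward jump at the start of a step. Indeed, comparing $Y$ with the stationary Langevin diffusion of $\mu_W$ by Girsanov's theorem gives $H(t)\le H(n\gamma)+\frac14\int_{n\gamma}^t\E[|\xi_u|^2\,|\,\mathcal F_s]\,\rmd u$. We may therefore apply Gr\"onwall's lemma on $[t_1,(s+j)\gamma]$. Taking expectations,
\[
\E H((s+j)\gamma)\le\Delta+\e^{-(j-1)\gamma/(2A)}\,\E H(t_1)+A\sup_t\E|\xi_t|^2 ,
\]
where the supremum is over this interval. Finally,
\[
|\xi_t|^2\le2b^2|Y_t-X_n|^2+2|w_n-\nabla W(X_n)|^2,
\]
and \eqref{eq:moments} gives $\E|Y_t-X_n|^2\le8\lambda^2\gamma^2d+2\gamma d\le10\lambda^2\gamma d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:soul}}\label{app:soul}

Write $A=A_\ell$ and $\rho=\rho_\ell$. Let $j=\lceil\sqrt k\rceil+1$. Then $j\le2\sqrt k\le k$, $(j-1)\gamma\ge k^{1/4}$ and $\delta j\le2k^{-1/4}$. The projection is non-expansive, so \eqref{eq:moments} gives
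\begin{equation}\label{eq:drift}
\E|\theta_n-\theta_{n'}|^2\le8\lambda^4\delta^2j^2\le32\lambda^4k^{-1/2}\qquad\text{if }|n-n'|\le j .
\end{equation}

\medskip\noindent\emph{Step 1: the chain follows $\pi_\theta$ in entropy.}
Let $k<n\le2k$. Apply Lemma~\ref{lem:track} with $s=n-j$, $W=\ps{\theta_s}G$ and $b=2\lambda$. By Theorem~\ref{thm:lsi} we may take $\Delta=\rho d$. For $s\le n'<n$ we have
\[
|w_{n'}-\nabla W(X_{n'})|^2\le\lambda^2d\,|\theta_{n'}-\theta_s|^2 .
\]
Using \eqref{eq:drift}, $\e^{-u}\le2/u^2$ and $4\lambda^2+\log(1/\gamma)\le5\lambda^2k^{1/4}$, we obtain
\begin{align*}
d^{-1}\E\,\mathrm{KL}\big(\Law(X_n\,|\,\mathcal F_s)\,\big|\,\pi_{\theta_s}\big)
&\le\rho+\big(40\lambda^2A^2+80\lambda^4A+64\lambda^6A\big)k^{-1/4}\\
&\le\rho+184\lambda^6A^2k^{-1/4}.
\end{align*}
Expand the left-hand side by \eqref{eq:identity}, and use the convexity of $\KL\cdot\mu$. This gives
\begin{equation}\label{eq:step1}
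d^{-1}\KL{\Law(X_n)}\mu+\E\ps{\theta_{n-j}}{F(X_n)}+\E L(\theta_{n-j})\le\rho+184\lambda^6A^2k^{-1/4}.
\end{equation}

\medskip\noindent\emph{Step 2: removing the lag.}
For $\theta\in\K$, integration by parts gives $\pi_\theta(|x|^2+\ps x{\rmD G^{\mathrm T}\theta})=d$. Hence $\pi_\theta(|x|^2)\le4\lambda^2d$, and $|\nabla L(\theta)|=|\pi_\theta(F)|\le3\lambda^2$. By \eqref{eq:moments} and \eqref{eq:drift},
\[
\E|\ps{\theta_{n-1}-\theta_{n-j}}{F(X_n)}|\le16\lambda^4k^{-1/4},\qquad
\E|L(\theta_n)-L(\theta_{n-j})|\le18\lambda^4k^{-1/4}.
\]
Insert these bounds in \eqref{eq:step1} and average over $n$. Since $\KL\cdot\mu$ and $L$ are convex,
\begin{equation}\label{eq:step2}
d^{-1}\KL{\bar\nu}\mu+\frac1k\sum_{n=k+1}^{2k}\E\ps{\theta_{n-1}}{F(X_n)}+\E L(\bar\theta)\le\rho+218\lambda^6A^2k^{-1/4}.
\end{equation}

\medskip\noindent\emph{Step 3: the parameter update.}
For each $\theta\in\K$, \eqref{eq:soul} gives the usual inequality for projected gradient steps,
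\[
\ps{\theta-\theta_{n-1}}{F(X_n)}\le\frac{|\theta_{n-1}-\theta|^2-|\theta_n-\theta|^2}{2\delta}+\frac\delta2|F(X_n)|^2 .
\]
Average over $n$, take expectations, and then maximize over $\theta\in\K$. We get
\[
R\,|\bar\nu(F)|\le\frac1k\sum_{n=k+1}^{2k}\E\ps{\theta_{n-1}}{F(X_n)}+\frac{2R^2}{\delta k}+4\lambda^4\delta .
\]
The last two terms add up to at most $6\lambda^4k^{-1/4}$. With \eqref{eq:step2}, this gives
\[
d^{-1}\KL{\bar\nu}\mu+R\,|\bar\nu(F)|+\E L(\bar\theta)\le\rho+224\lambda^6A^2k^{-1/4}.
\]
By \eqref{eq:identity} and \A3,
\[
d^{-1}\KL{\bar\nu}\mu\ge d^{-1}\KL{\bar\nu}\pis-(R-1)|\bar\nu(F)|-L(\ts).
\]
Since $224\lambda^6\le\e^{24\lambda^2}\le A$, the last two displays imply \eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:micro}}\label{app:micro}

Write again $A=A_\ell$ and $\rho=\rho_\ell$. Define
\[
\psi(u)=\max_{\theta\in\K}\big\{\ps\theta u-|\theta|^2/(2\kappa)\big\},\qquad\vartheta(u)=\Pi_\K[\kappa u].
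\]
The maximum is attained at $\vartheta(u)=\nabla\psi(u)$, and $\vartheta$ is $\kappa$-Lipschitz. In particular $\psi(y)\le\ps{\vartheta(y)}y$. Consequently, for all $u,y\in\R^p$,
\begin{equation}\label{eq:psi}
R|u|-\frac{R^2}{2\kappa}\le\psi(u)\le\ps{\vartheta(y)}u+\frac\kappa2|u-y|^2 .
\end{equation}
The recursion \eqref{eq:ula}, \eqref{eq:micro} is the Langevin algorithm for $\mu_W$, where $W=d\,\psi(F)$. Put
\[
\mathcal E(\nu)=\KL\nu\mu+\nu(W)+d\,L(\ts).
\]
This differs from $\KL\nu{\mu_W}$ by a constant. The potential $W$ is not local, so Theorem~\ref{thm:lsi} does not apply to it directly. We reduce to the local case by conditioning on a noisy observation of the features.

\begin{lemma}\label{lem:micro}
For every $\nu$ with a positive $\mathrm C^1$ density and a finite second moment,
\[
\mathcal E(\nu)\le2A\,\FI\nu{\mu_W}+\rho d+9A\lambda^2\kappa p .
\]
\end{lemma}

\begin{proof}
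Let $X\sim\nu$ and $Y=F(X)+(d\kappa)^{-1/2}\xi$, where $\xi$ is an independent standard Gaussian vector in $\R^p$. The conditional law of $X$ given $Y=y$ is
\[
\nu^y(\rmd x)\propto\exp\big(-d\kappa|y-F(x)|^2/2\big)\,\nu(\rmd x).
\]
Since $\nabla W=\rmD G^{\mathrm T}\vartheta(F)$, we have
\[
\nabla\log\frac{\rmd\nu^y}{\rmd\pi_{\vartheta(y)}}=\nabla\log\frac{\rmd\nu}{\rmd\mu_W}+\rmD G^{\mathrm T}\big[\vartheta(y)-\vartheta(F)+\kappa(y-F)\big].
\]
The last term has norm at most $2\kappa M\sqrt d\,|y-F|$, and $\E|Y-F(X)|^2=p/(d\kappa)$. Therefore
\[
\E\,\FI{\nu^Y}{\pi_{\vartheta(Y)}}\le2\,\FI\nu{\mu_W}+8M^2\kappa p .
\]
As $\vartheta(Y)\in\K$, Theorem~\ref{thm:lsi} gives
\[
\E\,\KL{\nu^Y}{\pi_{\vartheta(Y)}}\le2A\,\FI\nu{\mu_W}+8A\lambda^2\kappa p+\rho d .
\]
On the other hand, \eqref{eq:identity}, the convexity of $\KL\cdot\mu$ and $L\ge L(\ts)$ show that
\[
\E\,\KL{\nu^Y}{\pi_{\vartheta(Y)}}\ge\KL\nu\mu+d\,\E\ps{\vartheta(Y)}{F(X)}+d\,L(\ts).
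\]
By the upper bound in \eqref{eq:psi}, the right-hand side is at least $\mathcal E(\nu)-p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
By Lemma~\ref{lem:micro}, $\mu_W$ satisfies $\LS(2A,\Delta)$ with
\[
\Delta=\rho d+9A\lambda^2\kappa p-\mathcal E(\mu_W).
\]
Taking $\nu=\mu_W$ in that lemma shows that $\Delta\ge0$. The map $x\mapsto x+\nabla W(x)$ is Lipschitz with constant $1+\lambda+\kappa M^2\le b:=3\lambda^2\kappa$.

Apply Lemma~\ref{lem:track} with $s=0$, $j=n$ and $2A$ in place of $A$. Its last term vanishes. We use the convexity of $\KL\cdot{\mu_W}$ together with the bounds
\[
(n-1)\gamma\ge k^{1/2}/2,\qquad\e^{-u}\le2/u^2,\qquad4\lambda^2+\log(1/\gamma)\le5\lambda^2k^{1/2},\qquad p/d\le k^{-1/4}.
\]
The result is
\[
d^{-1}\mathcal E(\nu_n)\le\rho+9A\lambda^2k^{-1/8}+640\lambda^2A^2k^{-1/2}+360\lambda^6Ak^{-1/4}.
\]
By \eqref{eq:identity}, \A3 and the lower bound in \eqref{eq:psi},
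\[
d^{-1}\mathcal E(\nu_n)=d^{-1}\KL{\nu_n}\pis+\nu_n\big(\psi(F)-\ps\ts F\big)
\ge d^{-1}\KL{\nu_n}\pis+\nu_n(|F|)-\lambda^2k^{-1/8}.
\]
Since $1010\lambda^6\le A$, this proves \eqref{eq:main2}.

Suppose now that the right-hand side of \eqref{eq:main2} is at most $\varepsilon$. Let $\Omega=\Omega_{2\varepsilon}$ and $\nu'=\nu_n(\,\cdot\,|\,\Omega)$. Markov's inequality gives $\nu_n(\Omega)\ge1/2$. Splitting $\KL{\nu_n}\pis$ over $\Omega$ and its complement gives
\[
\nu_n(\Omega)\,\KL{\nu'}\pis\le\KL{\nu_n}\pis+\log2 ,
\]
so $\KL{\nu'}\pis\le2\varepsilon d+2$. On $\Omega$ we have $|\ps\ts G|\le2R\varepsilon d$. Hence
\[
\log\mu(\Omega)\le d\,L(\ts)+2R\varepsilon d,\qquad\KL{\nu'}\mu\le\KL{\nu'}\pis-d\,L(\ts)+2R\varepsilon d .
\]
The left-hand side of \eqref{eq:main3} equals $\KL{\nu'}\mu+\log\mu(\Omega)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

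We rely on the following known consequence of the sparsification lemma \cite{IPZ}, the PCP theorem with quasi-linear size \cite{Dinur} and the reduction to bounded occurrences \cite{PY}.

\begin{quote}
There are constants $\alpha\in(0,1)$ and $q\ge1$ for which the following problem, under rETH, has no randomized algorithm running in time $\exp(O(m^{\omega'}))$ with $\omega'<1$. The input is a satisfiable 3-CNF formula with at most $m$ variables and at most $m$ clauses, each variable occurring in at most $q$ clauses. The task is to find, with probability at least $1/2$, an assignment that violates at most $\alpha m$ clauses.
\end{quote}

Fix such a formula. After halving $\alpha$, we may assume that $m$ is a large power of two. Index the variables and the clauses by elements of $\Z/m\Z$, and list four literals for each clause by repeating some of them. Put
\[
c=2\log_2m+3,\qquad\beta=\frac{\alpha}{1+q},\qquad\varepsilon_m=\frac{\beta}{4cm}.
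\]
Let $N$ be any multiple of $m$ with $N\ge16cm/\beta$.

\paragraph{The feature.}
Identify the sign vector of a pixel, which lies in $\{\pm1\}^c$, with a letter
\[
(\mathsf u,\mathsf v,\mathsf a,\mathsf b)\in(\Z/m\Z)^2\times\{0,1\}\times\{1,2,3,4\}.
\]
Its entries stand for a clause, a variable, a truth value and a choice of literal. Let $\sigma$ be an array of letters indexed by $\Lambda$. A pixel $i$ with letter $(\mathsf u,\mathsf v,\mathsf a,\mathsf b)$ is \emph{correct} if the following three conditions hold.
\begin{enumerate}[label=(\roman*)]
\item The letter at $i+e_1$ has the form $(\mathsf u+1,\mathsf v,\mathsf a,*)$.
\item The letter at $i+e_2$ has the form $(\mathsf u,\mathsf v+1,*,\mathsf b)$.
\item If clause $\mathsf u$ exists and its $\mathsf b$-th literal involves variable $\mathsf v$, then the value $\mathsf a$ makes this literal true.
\end{enumerate}
The other pixels are \emph{defects}, and $J(\sigma)$ denotes their set. A satisfying assignment gives an array without defects. Namely, take $(\mathsf u,\mathsf v)=i\bmod m$, let $\mathsf a$ be the value of variable $\mathsf v$, and let $\mathsf b$ point to a true literal of clause $\mathsf u$.

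Let $\chi(y)$ equal $2y^2$ on $[0,1/2]$, $1-2(1-y)^2$ on $[1/2,1]$, and $1$ on $[1,\infty)$. The \emph{window} of $i$ consists of the $3c$ coordinates of the pixels $i$, $i+e_1$ and $i+e_2$. Let $g_i(x)$ be the product of $\chi(|x_v|)$ over this window. Set
\[
\phi_i(x)=1-\mathbf 1\{i\notin J(\operatorname{sign}x)\}\,g_i(x),\qquad f_i=\phi_i-t,
\]
where $t\in(0,1)$ is chosen below.

The function $g_i$ and its gradient vanish when a coordinate in the window vanishes, so $\phi_i$ is $\mathrm C^1$. Its first derivatives are bounded by $2$, and its second derivatives are bounded by $4$ almost everywhere. Each coordinate lies in three windows. Thus \A1 and \A2 hold with $p=r=1$ and $M=36c$. The model is translation invariant, and $\phi_i$ and its gradient can be evaluated in polynomial time.

\paragraph{The exemplar.}
Let $\theta_-=8c$ and $t_0=\e^{-25}\theta_-^{-3/2}$. Consider the array with letters $(i\bmod m,0,1)$. Only condition (iii) can fail in it, so its proportion $\zeta$ of defects is at most $1/m$. Give the image $x_0$ these signs and a common modulus $y\in[0,1]$. The spatial average of $\phi_i(x_0)$ is then $1-(1-\zeta)\chi(y)^{3c}$.

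For large $m$ we have $1/m<t_0/4$. So bisection finds a dyadic $y$ for which this average lies in $[t_0/2,t_0]$. Let $t$ be that average. Then $F(x_0)=0$, and $x_0$ is the periodic extension of an $m\times m$ exemplar.

\begin{lemma}\label{lem:theta}
$L$ has a minimizer $\ts\in[\theta_-,4c/t_0]$. Hence \A3 holds with $R=\lceil1+4c/t_0\rceil$, and $\lambda=O(c^{7/2})$.
\end{lemma}

\begin{proof}
Let $v$ be a coordinate in the window of $i$, so that $\phi_i\ge1-\chi(|x_v|)$. Under $\pi_{\theta_-}$, condition on all the signs and on all the other moduli. With respect to the law of the modulus of a standard Gaussian variable, $y=|x_v|$ then has a density proportional to $\exp[-\theta_-s(1-\chi(y))]$, for some $s\in[0,3]$. The normalizing constant is at most $1$.

Let $\eta=\theta_-^{-1/2}\le1/4$. On $[1-2\eta,1-\eta]$ we have $2\eta^2\le1-\chi\le8\eta^2$, and the density of the Gaussian modulus is at least $0.48$. Therefore
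\[
\pi_{\theta_-}(\phi_i)\ge2\eta^2\cdot\e^{-24}\cdot0.48\,\eta>t_0\ge t ,
\]
which means that $L'(\theta_-)<0$.

All the $\phi_i$ vanish when $x$ has the signs of a given array without defects and all its moduli are at least $1$. This event has $\mu$-probability at least $\e^{-2d}$. Hence $L(\theta)\ge\theta t/c-2$. Since $L$ is convex and $L(0)=0$, it has a minimizer between $\theta_-$ and $2c/t\le4c/t_0$.
\end{proof}

\begin{lemma}\label{lem:defects}
Let $J=J(\operatorname{sign}x)$. Then $\log\pis(\e^{|J|})\le2cN+N^2/m^2$.
\end{lemma}

\begin{proof}
Write $\theta=\ts$. The $g_i$ depend only on the moduli. So the $\pis$-probability of a sign array $\sigma$ is proportional to $z(J(\sigma))$, where
\[
z(J)=\e^{-\theta|J|}\,\mu\Big(\exp\Big[-\theta\sum_{i\notin J}(1-g_i)\Big]\Big).
\]
Consider the event that all coordinates in the windows of $J$ have modulus at least $1$. Its $\mu$-probability is at least $4^{-3c|J|}$, and on it $g_i=1$ for $i\in J$. For fixed values of the other coordinates, every $g_i$ is maximal on this event. Restricting the integral that defines $z(\emptyset)$ to this event, we get
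\[
z(\emptyset)\ge4^{-3c|J|}\,\e^{\theta|J|}\,z(J).
\]
An array without defects exists, so the normalizing sum is at least $z(\emptyset)$. Hence an array with defect set $J$ has probability at most $(2^{6c}\e^{-\theta})^{|J|}$.

Next we count these arrays. If $i-e_1$ and $i-e_2$ are both correct, then their letters determine the letter at $i$. An array with defect set $J$ is thus determined by its letters on the first row, on the first column, and on $(J+e_1)\cup(J+e_2)$. There are at most $2^{c(2N+2|J|)}$ such arrays. Summing over $J$, we obtain
\[
\pis(\e^{|J|})\le2^{2cN}\big(1+2^{8c}\e^{1-\theta}\big)^{N^2}.
\]
Since $\theta\ge8c$, we have $2^{8c}\e^{1-\theta}\le2^{-c}\le m^{-2}$.
\end{proof}

\begin{lemma}\label{lem:decode}
Given the signs of an image whose law has accuracy $\varepsilon_m$, one can compute in time polynomial in $d$ an assignment that, with probability at least $1/2$, violates at most $\alpha m$ clauses.
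\end{lemma}

\begin{proof}
By \eqref{eq:entineq}, Lemma~\ref{lem:defects} and the choice of $N$, we have for large $m$
\[
\E|J|\le\varepsilon_mcN^2+2cN+N^2/m^2\le\beta N^2/(2m).
\]
So $|J|\le\beta N^2/m$ with probability at least $1/2$. Partition $\Lambda$ into $N^2/m^2$ squares of side $m$. On this event some square contains at most $\beta m$ defects, and we can find it.

Call a row or a column of this square \emph{clean} if it contains no defect. At least $(1-\beta)m$ rows and at least $(1-\beta)m$ columns are clean. Along a clean row, $(\mathsf v,\mathsf a)$ is constant and $\mathsf u$ takes each value once. Along a clean column, $(\mathsf u,\mathsf b)$ is constant and $\mathsf v$ takes each value once.

The pairs $(\mathsf v,\mathsf a)$ on one clean column define an assignment. Every clean row crosses this column. So distinct clean rows carry distinct variables, and the values that they carry agree with the assignment. In the same way, distinct clean columns carry distinct values of $\mathsf u$.

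Suppose that a clause is carried by a clean column, and that the variable of its chosen literal is carried by a clean row. Condition (iii) at the crossing shows that the clause is satisfied. At most $\beta m$ clauses are not carried by a clean column. At most $q\beta m$ clauses contain a variable that is not carried by a clean row. Hence at most $(1+q)\beta m=\alpha m$ clauses are violated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\omega'\in(\omega,1)$. In the instances above, $c\lambda$ is bounded by a power of $\log m$, and the input has length polynomial in $m$ and $\log N$.

For (a), take $N=m\lceil16c/\beta\rceil$ and $\varepsilon=\varepsilon_m$. Then $\varepsilon\ge1/d$. Both $1/\varepsilon$ and $\sqrt d$ are at most $m$ times a power of $\log m$. An algorithm as in (a) would therefore run in time $\exp(O(m^{\omega'}))$.

For (b), take $N=m\lceil\exp(m^{\omega'})\rceil$. For large $m$,
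\[
(c\lambda)^C(\log d)^{-1/\omega}\le(c\lambda)^Cm^{-\omega'/\omega}\le\varepsilon_m .
\]
An algorithm as in (b) would thus reach accuracy $\varepsilon_m$ in time $\exp(O(m^{\omega'}))$.

In both cases, Lemma~\ref{lem:decode} then solves the problem stated at the start of this subsection in time $\exp(O(m^{\omega'}))$. This contradicts rETH.
\end{proof}

\end{document}
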